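\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.02in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hardy}{\mathcal H^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pv}{\operatorname{p.v.}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Fractional Laplacian on the interval]{A short proof of the three-term
eigenvalue asymptotics for the fractional Laplacian on the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's three-term expansion for the eigenvalues of
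$(-\Delta)^{\alpha/2}$ on $(-1,1)$. A Wiener--Hopf factorization leads to an
integral equation whose operator has small norm, and two iterations give one
formula for all $0<\alpha<2$. No approximate eigenfunctions are needed. The
same equation also yields short proofs of Zhang's theorems that the $n$th
normalized eigenfunction is bounded by $2$ and has exactly $n-1$ zeros, all
simple.
\end{abstract}
\maketitle

\section{Introduction}

Fix $0<\alpha<2$ and put $I=(-1,1)$. The fractional Laplacian
$\mathcal A=(-\Delta)^{\alpha/2}$ multiplies the Fourier transform
$\widehat f(\xi)=\int_\R e^{-ix\xi}f(x)\,dx$ by $|\xi|^\alpha$. Its
realization $\mathcal A_I$ with zero exterior values is the self-adjoint
operator on $L^2(I)$ with quadratic form
\[
 \frac1{2\pi}\int_\R|\xi|^\alpha|\widehat f(\xi)|^2\,d\xi,
 \qquad f\in H^{\alpha/2}(\R),\quad f=0\ \text{outside }I.
\]
This operator has compact resolvent and commutes with $x\mapsto-x$. We may
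therefore choose an orthonormal basis of real functions $\varphi_n$, each even
or odd, with
\[
 \mathcal A_I\varphi_n=\lambda_n\varphi_n,\qquad
 0<\lambda_1\le\lambda_2\le\cdots.
\]
The eigenvalues are known to be simple \cite{FGMP}. We do not assume this, and
we recover it in Proposition~\ref{prop:rep}.

The leading behavior of $\lambda_n$ was found by Blumenthal--Getoor \cite{BG}.
The sharper formula
\[
 \lambda_n=\Bigl(\frac{n\pi}2-\frac{(2-\alpha)\pi}8\Bigr)^\alpha+O(n^{-1})
\]
was obtained by Kulczycki--Kwa\'snicki--Ma{\l}ecki--St\'os \cite{KKMS} for
$\alpha=1$ and by Kwa\'snicki \cite{KwInterval} in general. On numerical
grounds, Kaleta--Kwa\'snicki--Ma{\l}ecki \cite{KKM} expected the error to be
$O(n^{-2})$. Zhang \cite{Zhang} recently proved this and found the next two
terms. He also proved the uniform boundedness of the eigenfunctions conjectured
in \cite{KwInterval}, and counted their zeros.

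These works approach $\lambda_n$ by gluing two half-line eigenfunctions into a
quasimode. To reach the third term in this way, \cite{Zhang} combines
expansions of the residual, a norm identity from the half-line spectral
theorem, and a bootstrap over the whole eigenbasis. The range $\alpha<1$ needs a
separate argument with two further trial functions.

There is an older approach to convolution operators on an interval, which
passes through a Riemann boundary value problem to integral equations on the
half-line. It was applied to weakly singular kernels by Ukai \cite{Ukai} and
Pal'tsev \cite{Paltsev}, and to fractional Brownian covariances by
Chigansky--Kleptsyna \cite{CK}. The operators in \cite[Section~2.2]{CK}
include $\mathcal A_I$ for $\alpha<1$, up to scaling, and the result stated
there amounts to
$\lambda_n^{1/\alpha}=n\pi/2-(2-\alpha)\pi/8+O(n^{-1})$. We take the idea of
the reduction from these papers. We show that it can be carried out in a few
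lines for all $0<\alpha<2$, starting from the weak eigenvalue equation, and
that it gives all three theorems of \cite{Zhang} at full strength.

\subsection{Main results}
Write
\[
 \theta=\frac{(2-\alpha)\pi}8,\qquad \mu_n=\frac{n\pi}2-\theta,\qquad
 c_\alpha=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}\pi,\qquad
 \kappa_\alpha=\frac{\alpha c_\alpha}{2^{1+\alpha}}.
\]
The third term involves the constants
\[
 A_\alpha=-\frac{2\kappa_\alpha^2}{\alpha(1+2\alpha)},\qquad
 B_\alpha=\frac{\alpha\Gamma(1+2\alpha)\cos(\pi\alpha)}{\pi2^{1+2\alpha}}
 \tan\frac{\pi\alpha}2,\qquad
 \eta_\alpha=(1+\alpha)\kappa_\alpha\cot\frac\pi\alpha,
\]
where $B_\alpha$ is used for $\alpha<1$ and $\eta_\alpha$ for $\alpha>1$. The
following statements are Theorems~1.1--1.3 of \cite{Zhang}.

\begin{theorem}\label{thm1}
Let $0<\alpha<2$. As $n\to\infty$,
\[
 \lambda_n=\mu_n^\alpha+(-1)^n\kappa_\alpha\mu_n^{-2}+
 \begin{cases}
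 \bigl(A_\alpha+(-1)^nB_\alpha\bigr)\mu_n^{-2-\alpha}+o(\mu_n^{-2-\alpha}),
   &\alpha<1,\\[1mm]
 \dfrac{(-1)^{n+1}}{2\pi^2}\mu_n^{-3}\log\mu_n+O(\mu_n^{-3}),&\alpha=1,\\[3mm]
 (-1)^n\eta_\alpha\mu_n^{-3}+o(\mu_n^{-3}),&\alpha>1.
 \end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm2}
For all $0<\alpha<2$ and $n\ge1$, one has $\|\varphi_n\|_{L^\infty(I)}\le2$.
\end{theorem}

\begin{theorem}\label{thm3}
For all $0<\alpha<2$ and $n\ge1$, the function $\varphi_n$ vanishes at exactly
$n-1$ points of $I$. These zeros are simple, and $\varphi_n$ has $n$ nodal
domains.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:factor} constructs the Wiener--Hopf factor.
Section~\ref{sec:equation} derives the integral equation, and
Section~\ref{sec:asymptotics} deduces Theorem~\ref{thm1} from it.
Section~\ref{sec:eigenfunctions} contains the proofs of
Theorems~\ref{thm2} and~\ref{thm3}.

\subsection{Notation}
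Constants and the symbols $O$, $o$ may depend on $\alpha$. In
Sections~\ref{sec:equation} and~\ref{sec:eigenfunctions} the eigenfunction is
fixed, and they may depend on it too. We abbreviate
\[
 \beta=\frac{\pi\alpha}2,\qquad b=\frac{\sin\beta}\pi,\qquad
 \HH=\{\re z>0\},\qquad Q=\{\re z>0,\ \im z>0\}.
\]
Powers are principal. We write $H^s(\R)$ for Sobolev spaces and $\Hardy$ for
the Hardy space of $\HH$. Three textbook facts will be used, see
\cite[\S4]{Eskin} and \cite[Chapter~8]{Hoffman}.
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item (Paley--Wiener) If $s\in\R$, $f\in H^s(\R)$ is supported in
$[0,\infty)$, and $F$ is its Laplace transform, then $(1+z)^sF\in\Hardy$ and
$F$ has boundary values $F(i\xi)=\widehat f(\xi)$.
\item If $g\in\Hardy$, then $|g(z)|\le C_g(\re z)^{-1/2}$, and $g(z)\to0$ as
$z\to\infty$ in each half-plane $\re z\ge\varepsilon>0$. Also
$g(\varepsilon+i\,\cdot)\to g(i\,\cdot)$ in $L^2(\R)$ as
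$\varepsilon\downarrow0$.
\item (Cauchy) If $g,h\in\Hardy$ and $a>0$, then
\[
 \frac1{2\pi}\int_\R\frac{g(i\xi)}{a-i\xi}\,d\xi=g(a),\qquad
 \int_\R g(i\xi)h(i\xi)\,d\xi=0.
\]
\end{enumerate}

\subsection{Proof outline}
We stretch $I$ to $(0,L)$, where $L=2\lambda_n^{1/\alpha}$, so that the
eigenfunction $u$ has eigenvalue $1$. Then $u-\mathcal Au$ lives on the two
exterior half-lines. Let $Y$ be the Laplace transform of one of its two
halves, divided by the Wiener--Hopf factor. Cauchy's theorem shows that, for
large $n$ and after normalization,
\[
 Y(z)=1+(-1)^{n+1}\int_0^\infty\frac{e^{-Lt}w(t)}{t+z}\,Y(t)\,dt,
 \qquad \lambda_n^{1/\alpha}=\mu_n+\arg Y(i).
\]
Both identities are exact, and the weight $w$ is explicit and independent of
$n$. The integral operator has norm $O(L^{-\alpha})$. Its first iterate
produces every term of Theorem~\ref{thm1} that contains $(-1)^n$, and its
second iterate produces $A_\alpha$. The three regimes differ only through the
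expansion of $w$ at $0$.

For Theorems~\ref{thm2} and~\ref{thm3} we keep the plan of \cite{Zhang}: write
the eigenfunction as a sine minus a convex correction, and compare it with the
sine. The integral equation replaces the boundary regularity theorem and the
Pohozaev identity used there. No result of \cite{Zhang} is assumed, and the
arguments that we borrow are identified and written out.

\subsection{Further discussion}
For large $n$ the Neumann series for $Y$ converges, so further terms of
$\lambda_n$ can be sought by expanding $w$ further. One may also try the method
on $\psi(-\Delta)$ for complete Bernstein functions $\psi$, for which the
half-line factor is given in \cite{KwHalf} and the bracketing in \cite{KW}. We
pursue neither question here.

\section{The half-line factor}\label{sec:factor}

In this section we factor the symbol $1-|\xi|^\alpha$ and define the weight
$w$. The function
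\[
 m(\xi)=\frac{1-|\xi|^\alpha}{1-\xi^2},\qquad m(\pm1)=\frac\alpha2,
\]
is positive and locally H\"older continuous on $\R$. Following
Kwa\'snicki's solution of the half-line problem \cite{KwHalf}, set
\begin{equation}\label{eq:W}
 W(z)=\exp\left(\frac z\pi\int_0^\infty\frac{\log m(\xi)}{z^2+\xi^2}\,d\xi
 \right),\qquad z\in\HH.
\end{equation}
The elementary expansions \eqref{eq:W-small} below are also computed in
\cite[proof of Lemma~2.1]{Zhang}, and for $\alpha\ne1$ our calculation is the
same.

\begin{lemma}\label{lem:W}
The function $W$ extends continuously to $\overline\HH$, satisfies
$W(\bar z)=\overline{W(z)}$, and
\begin{equation}\label{eq:W-props}
 W(i\xi)W(-i\xi)=m(\xi),\qquad |W(z)|\asymp|1+z|^{\alpha/2-1},\qquad
 W(-i)=e^{2i\theta}W(i).
\end{equation}
As $t\downarrow0$,
\begin{equation}\label{eq:W-small}
 \log W(t)=
 \begin{cases}
 -\frac12t^\alpha\sec\beta+o(t^\alpha),&\alpha<1,\\
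 \pi^{-1}t\log t+O(t),&\alpha=1,\\
 t\cot(\pi/\alpha)+o(t),&\alpha>1.
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The exponent in \eqref{eq:W} is the Cauchy integral
$\frac1{2\pi}\int_\R(z-i\xi)^{-1}\log m(\xi)\,d\xi$, taken symmetrically at
infinity. Its density is locally H\"older, so it is continuous up to the
boundary. Its real part is the Poisson integral of $\frac12\log m$. This gives
$|W(i\xi)|^2=m(\xi)$. It also gives the two-sided bound, because
$\frac12\log m(\xi)-(\frac\alpha2-1)\log|1+i\xi|$ is bounded and the Poisson
integral of $\log|1+i\xi|$ is $\log|1+z|$.

For $t>0$,
\begin{equation}\label{eq:W-real}
 \log W(t)=\frac1\pi\int_0^\infty\frac{\log m(tr)}{1+r^2}\,dr.
\end{equation}
Since $m(1/\xi)=\xi^{2-\alpha}m(\xi)$ and
$\int_0^\infty(1+r^2)^{-1}\log r\,dr=0$, the substitution $r\mapsto1/r$ shows
that $W(1/t)=t^{1-\alpha/2}W(t)$. This identity extends to
$\overline\HH\setminus\{0\}$, and at the point $i$ it reads
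$W(-i)=e^{2i\theta}W(i)$.

We have $\log m(\xi)\sim-\xi^\alpha$ as $\xi\downarrow0$, and
$|\log m(\xi)|\le C\xi^\alpha$ for $\xi>0$. If $\alpha<1$, dominated
convergence in \eqref{eq:W-real} gives
\[
 t^{-\alpha}\log W(t)\to-\frac1\pi\int_0^\infty\frac{r^\alpha}{1+r^2}\,dr
 =-\frac12\sec\beta.
\]
If $\alpha=1$, then $m(\xi)=1/(1+\xi)$ for $\xi>0$, and \eqref{eq:W} gives
\[
 \log W(t)=-\frac t\pi\int_0^1\frac{\xi\,d\xi}{t^2+\xi^2}+O(t)
 =\frac t\pi\log t+O(t).
\]
If $\alpha>1$, dominated convergence in \eqref{eq:W} and an integration by
parts give
\[
 \frac\pi t\log W(t)\to\int_0^\infty\frac{\log m(\xi)}{\xi^2}\,d\xi
 =P(2)-P(\alpha),\qquad
 P(p)=\pv\int_0^\infty\frac{p\,\xi^{p-2}}{1-\xi^p}\,d\xi.
\]
The substitution $r=\xi^p$ turns $P(p)$ into Euler's integral
$\pv\int_0^\infty r^{-1/p}(1-r)^{-1}dr=-\pi\cot(\pi/p)$.
\end{proof}

We continue the symbol to the quadrant $\overline Q$ by
$D(z)=1-e^{-i\beta}z^\alpha$, so that $D(i\xi)=1-\xi^\alpha$ for $\xi\ge0$. The
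only zero of $D$ in $\overline Q$ is $i$, and $D'(i)=i\alpha$. Hence, by
\eqref{eq:W-props}, the function
\[
 R(z)=\frac{(1+z^2)W(z)^2}{D(z)}
\]
is holomorphic in $Q$, and bounded and continuous on $\overline Q$. For $t>0$
put
\[
 \rho(t)=-\frac1\pi\im\frac1{D(t)}
 =\frac{b\,t^\alpha}{1-2t^\alpha\cos\beta+t^{2\alpha}},\qquad
 w(t)=(1+t^2)W(t)^2\rho(t).
\]
On the two sides of the quadrant we then have
\begin{equation}\label{eq:R}
 R(i\xi)=\frac{W(i\xi)}{W(-i\xi)},\qquad \im R(t)=-\pi w(t).
\end{equation}
Lemma~\ref{lem:W} shows that $0<w(t)\le C\min\{t^\alpha,1\}$ and, as
$t\downarrow0$,
\begin{equation}\label{eq:w-small}
 \frac{w(t)}{b\,t^\alpha}=1+
 \begin{cases}
 (2\cos\beta-\sec\beta)t^\alpha+o(t^\alpha),&\alpha<1,\\
 2\pi^{-1}t\log t+O(t),&\alpha=1,\\
 2t\cot(\pi/\alpha)+o(t),&\alpha>1.
 \end{cases}
\end{equation}

The next lemma moves an integral from one side of $Q$ to the other.

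\begin{lemma}\label{lem:rotate}
Let $g\in\Hardy$. Let $h$ be holomorphic in $Q$ and continuous on
$\overline Q$, with $|h(z)|\le C/|1+z|$. Then $f=gh$ satisfies
\begin{equation}\label{eq:rotate}
 \int_0^\infty\re f(i\xi)\,d\xi=\int_0^\infty\im f(t)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
By (H2), $f(z)=o(1/|z|)$ at infinity in $\varepsilon+\overline Q$. Cauchy's
theorem therefore gives
$i\int_0^\infty f(\varepsilon+i\xi)\,d\xi=\int_\varepsilon^\infty f(t)\,dt$.
Let $\varepsilon\downarrow0$. On the left, both factors of $f$ converge in
$L^2(0,\infty)$. On the right, $|f(t)|\le Ct^{-1/2}(1+t)^{-1}$. Now take
imaginary parts.
\end{proof}

\section{An integral equation for the interval eigenfunctions}
\label{sec:equation}

In this section $n\ge1$ is arbitrary. Let $\sigma=\pm1$ be the parity of
$\varphi_n$, and put
\[
 k=\lambda_n^{1/\alpha},\qquad L=2k,\qquad
 d\omega(t)=e^{-Lt}w(t)\,dt\quad\text{on }(0,\infty).
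\]
Let $u(x)$ be any nonzero real multiple of $\varphi_n(x/k-1)$, extended by
zero. Then $u\in H^{\alpha/2}(\R)$ is supported in $[0,L]$, it satisfies
$u(L-x)=\sigma u(x)$, and $\mathcal Au=u$ in $(0,L)$. Its Laplace transform
$U(z)=\int_0^Le^{-zx}u(x)\,dx$ is entire.

\begin{proposition}\label{prop:equation}
There are a constant $\gamma\in\R$ and a holomorphic function $Y$ on
$\C\setminus(-\infty,0]$, both depending linearly on $u$, with the following
properties. For $t>0$, $Y(t)$ is real and $|Y(t)|\le C(1+t)t^{-1/2}$. Moreover,
\begin{equation}\label{eq:integral}
 Y(z)=\gamma+\sigma\int_0^\infty\frac{Y(t)}{t+z}\,d\omega(t),
\end{equation}
and $N=WY$ satisfies
\begin{equation}\label{eq:functional}
 (1-|\xi|^\alpha)U(i\xi)=N(-i\xi)+\sigma e^{-iL\xi}N(i\xi),
 \qquad\xi\in\R\setminus\{0\}.
\end{equation}
In particular,
\begin{equation}\label{eq:quantization}
 e^{2i(k+\theta)}\,\overline{Y(i)}=-\sigma Y(i).
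\end{equation}
\end{proposition}

\begin{proof}
The distribution $u-\mathcal Au$ belongs to $H^{-\alpha/2}(\R)$ and vanishes in
$(0,L)$. Split it with a smooth cutoff whose derivative is supported in
$(0,L)$. By symmetry we obtain
\[
 (u-\mathcal Au)(x)=\nu(-x)+\sigma\nu(x-L),
\]
where $\nu\in H^{-\alpha/2}(\R)$ is real and supported in $[0,\infty)$. Let $N$
be the Laplace transform of $\nu$, and define $Y=N/W$ in $\HH$. Taking Fourier
transforms gives \eqref{eq:functional} for almost every $\xi$. By (H1) and
\eqref{eq:W-props},
\[
 g:=\frac Y{1+z}\in\Hardy,\qquad (1+z)WU\in\Hardy.
\]
The bound on $Y(t)$ now follows from (H2).

Let $a>0$, $a\ne1$. For $z=i\xi$ we have $1-|\xi|^\alpha=(1+z^2)W(z)W(-z)$.
Dividing \eqref{eq:functional} by $(z+a)(z+1)W(-z)$ therefore gives
\[
 \frac{(1+z^2)W(z)U(z)}{(z+a)(z+1)}
 =\frac{Y(-z)}{(z+a)(z+1)}
 +\sigma g(z)\,\frac{e^{-Lz}}{z+a}\,\frac{W(z)}{W(-z)}.
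\]
Apply $\frac1{2\pi}\int_\R d\xi$ to each of the three terms. The left side is
the product of $(1+z)WU$ and a rational function in $\Hardy$, so it contributes
$0$ by (H3). The first term on the right equals
\[
 \frac{g(-z)}{1-a}\left(\frac{1+a}{a+z}-\frac2{1+z}\right),
\]
so it contributes $(Y(a)-Y(1))/(1-a)$, again by (H3). The last term takes
conjugate values at $\pm\xi$. By \eqref{eq:R} and Lemma~\ref{lem:rotate}, with
$h(z)=e^{-Lz}R(z)/(z+a)$, it contributes
\[
 -\sigma\int_0^\infty\frac{Y(t)\,d\omega(t)}{(t+a)(t+1)}.
\]
Multiplying by $1-a$, we conclude that
\[
 Y(a)-Y(1)=\sigma\int_0^\infty
 \left(\frac1{t+a}-\frac1{t+1}\right)Y(t)\,d\omega(t).
\]
This is \eqref{eq:integral} for $z>0$, and hence for $z\in\HH$. The right side
of \eqref{eq:integral} continues $Y$ to the slit plane, so
\eqref{eq:functional} holds for every $\xi\ne0$ by continuity. Setting $\xi=1$
and using $W(-i)=e^{2i\theta}W(i)$ gives \eqref{eq:quantization}.
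\end{proof}

\section{Eigenvalue asymptotics in the full range}\label{sec:asymptotics}

In this section we prove Theorem~\ref{thm1}. Condition
\eqref{eq:quantization} determines $k$ only modulo $\pi/2$, and we remove this
ambiguity by Dirichlet--Neumann bracketing. The upper bound below is due to
DeBlassie \cite{DeBlassie} and Chen--Song \cite{CS}, and the lower bound
follows from Nazarov \cite{Nazarov}. We include the proof by resolvents, as in
Kwa\'snicki--Wszo{\l}a \cite{KW}.

\begin{lemma}\label{lem:bracket}
For every $n\ge1$, one has $(n-1)\pi/2\le\lambda_n^{1/\alpha}\le n\pi/2$.
\end{lemma}

\begin{proof}
Let $T$ be $-d^2/dx^2$ with form domain $V=H_0^1(I)$, $H^1(\R)$ or $H^1(I)$.
For real $f\in L^2(I)$, extended by zero, and $r>0$,
\[
 \ip{(T+r)^{-1}f}f=\sup_{h\in V\text{ real}}
 \bigl(2\ip fh-\|h'\|_2^2-r\|h\|_2^2\bigr).
\]
This quantity is nondecreasing along our list of three spaces, as one sees by
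extending $h$ by zero and by restricting $h$ to $I$. By the spectral theorem,
\[
 \|T^{\alpha/4}f\|_2^2=b\int_0^\infty
 \bigl(\|f\|_2^2-r\ip{(T+r)^{-1}f}f\bigr)r^{\alpha/2-1}\,dr\in[0,\infty].
\]
Thus the form of $\mathcal A_I$ lies between the forms of the powers $\alpha/2$
of the Neumann and Dirichlet Laplacians on $I$. The min--max principle
completes the proof.
\end{proof}

\begin{proposition}\label{prop:master}
Let $\Omega(s)=\int_0^\infty e^{-st}w(t)\,dt$. For every $0<\alpha<2$, as
$n\to\infty$,
\begin{equation}\label{eq:master}
 \lambda_n=\mu_n^\alpha+\alpha\mu_n^{\alpha-1}
 \left((-1)^n\Omega(2\mu_n)-\int_{2\mu_n}^\infty\Omega(s)^2\,ds\right)
 +O(n^{-2-2\alpha}+n^{-4}).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bracket}, $L\asymp n$. All norms and inner products in this
proof are those of $L^2(\omega)$. Since $w(t)\le Ct^\alpha$,
\begin{equation}\label{eq:moments}
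 \int_0^\infty t^j\,d\omega(t)=O(n^{-1-j-\alpha}),\qquad -1\le j\le4.
\end{equation}

\medskip\noindent\textbf{Two iterations.}
Let $Kf(s)=\int_0^\infty(s+t)^{-1}f(t)\,d\omega(t)$. From $s+t\ge2\sqrt{st}$
and the Cauchy--Schwarz inequality,
\[
 \|K\|\le\frac12\int_0^\infty t^{-1}\,d\omega(t)=O(n^{-\alpha}).
\]
Take $n$ so large that $\|K\|\le1/2$. By Proposition~\ref{prop:equation},
$Y\in L^2(\omega)$ and $Y=\gamma+\sigma KY$. If $\gamma$ were zero, then $Y$
would vanish, and so would $u$ by \eqref{eq:functional}. We may therefore scale
$u$ so that $\gamma=1$. Then $\|Y\|\le2\|1\|$ and $Y=1+\sigma K1+K^2Y$. Using
$(t+t')^{-1}e^{-L(t+t')}=\int_L^\infty e^{-s(t+t')}\,ds$ to compute
$\ip{K1}1$, we get
\begin{equation}\label{eq:mean}
 \ip Y1=\Omega(L)+\sigma\int_L^\infty\Omega(s)^2\,ds+O(n^{-1-3\alpha}).
\end{equation}

\medskip\noindent\textbf{The phase.}
Put $z=i$ in \eqref{eq:integral}. Since $(t+i)^{-1}=(t-i)/(1+t^2)$, the bounds
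\eqref{eq:moments} give
\[
 |\re Y(i)-1|\le\|t\|\,\|Y\|=O(n^{-2-\alpha}),\qquad
 |\im Y(i)+\sigma\ip Y1|\le\|t^2\|\,\|Y\|=O(n^{-3-\alpha}).
\]
As $\ip Y1=O(n^{-1-\alpha})$, it follows that
\begin{equation}\label{eq:delta}
 \delta:=\arg Y(i)=-\sigma\ip Y1+O(n^{-3-\alpha})=O(n^{-1-\alpha}).
\end{equation}
By \eqref{eq:quantization}, $k+\theta-\delta=j\pi/2$ for an integer $j$ with
$(-1)^j=-\sigma$. For large $n$ we have $0<\theta-\delta<\pi/2$, and
Lemma~\ref{lem:bracket} forces $j=n$. Hence
\[
 k=\mu_n+\delta,\qquad\sigma=(-1)^{n+1}.
\]
Both $\Omega'(s)$ and $\Omega(s)^2$ are $O(s^{-2-\alpha})$ as $s\to\infty$.
Replacing $L=2\mu_n+2\delta$ by $2\mu_n$ in \eqref{eq:mean} therefore costs
$O(n^{-3-2\alpha})$, and \eqref{eq:delta} becomes
\[
 \delta=(-1)^n\Omega(2\mu_n)-\int_{2\mu_n}^\infty\Omega(s)^2\,ds
 +O(n^{-1-3\alpha}+n^{-3-\alpha}).
\]
It remains to insert this into
$\lambda_n=(\mu_n+\delta)^\alpha
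=\mu_n^\alpha+\alpha\mu_n^{\alpha-1}\delta+O(n^{-4-\alpha})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Since $w$ is bounded, the expansion of $\Omega(s)$ as $s\to\infty$ is obtained
by integrating \eqref{eq:w-small} term by term. Using
$b\,\Gamma(1+\alpha)=c_\alpha$ and
$\int_0^\infty e^{-st}t^2\log t\,dt=-2s^{-3}\log s+O(s^{-3})$, we find
\[
 \Omega(s)=c_\alpha s^{-1-\alpha}+
 \begin{cases}
 b(2\cos\beta-\sec\beta)\Gamma(1+2\alpha)s^{-1-2\alpha}+o(s^{-1-2\alpha}),
   &\alpha<1,\\
 -4\pi^{-2}s^{-3}\log s+O(s^{-3}),&\alpha=1,\\
 2(1+\alpha)c_\alpha\cot(\pi/\alpha)s^{-2-\alpha}+o(s^{-2-\alpha}),&\alpha>1.
 \end{cases}
\]
Here $b(2\cos\beta-\sec\beta)=\pi^{-1}\cos(2\beta)\tan\beta$. Consequently,
\[
 \alpha\mu_n^{\alpha-1}\Omega(2\mu_n)=\kappa_\alpha\mu_n^{-2}+
 \begin{cases}
 B_\alpha\mu_n^{-2-\alpha}+o(\mu_n^{-2-\alpha}),&\alpha<1,\\
 -(2\pi^2)^{-1}\mu_n^{-3}\log\mu_n+O(\mu_n^{-3}),&\alpha=1,\\
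 \eta_\alpha\mu_n^{-3}+o(\mu_n^{-3}),&\alpha>1.
 \end{cases}
\]
For every $\alpha$, the leading term of $\Omega$ gives
\[
 -\alpha\mu_n^{\alpha-1}\int_{2\mu_n}^\infty\Omega(s)^2\,ds
 \sim-\frac{\alpha c_\alpha^2}{2^{1+2\alpha}(1+2\alpha)}\mu_n^{-2-\alpha}
 =A_\alpha\mu_n^{-2-\alpha}.
\]
This is $O(\mu_n^{-3})$ if $\alpha=1$ and $o(\mu_n^{-3})$ if $\alpha>1$. The
error in \eqref{eq:master} is $o(\mu_n^{-2-\alpha})$ in all cases, so the
theorem follows.
\end{proof}

\section{Eigenfunction bounds and zeros}\label{sec:eigenfunctions}

In this section we prove Theorems~\ref{thm2} and~\ref{thm3}. We return to an
arbitrary $n\ge1$ and keep the notation of Section~\ref{sec:equation}.

\subsection{A sine with a convex correction}
The following representation is equivalent to
\cite[Proposition~6.5]{Zhang}. The first step of the proof is the argument of
\cite[Lemma~6.2]{Zhang}.

\begin{proposition}\label{prop:rep}
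We have $\sigma=(-1)^{n+1}$ and $k+\vartheta=n\pi/2$ for some
$\vartheta\in(0,\pi/2)$. In particular, all eigenvalues are simple. The
function $u$ is continuous on $\R$, and it can be scaled so that $N>0$ on
$(0,\infty)$ and, for $0\le x\le L$,
\begin{equation}\label{eq:rep}
 u(x)=\sin(x+\vartheta)-G(x),\qquad
 G(x)=\int_0^\infty\bigl(e^{-xt}+\sigma e^{-(L-x)t}\bigr)\rho(t)N(t)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{The sign of $U$.}
Assume that $U(t)=0$ for some $t>0$. The convolution
$\psi=(2t)^{-1}e^{-t|\cdot|}*u$ equals $e^{tx}U(t)/(2t)=0$ for $x\le0$, and by
symmetry it vanishes for $x\ge L$. Also
$\widehat\psi=\widehat u/(\xi^2+t^2)$. Hence $u-(1+t^2)\psi$ is an admissible
test function in the eigenvalue equation, and
\[
 \int_\R\frac{(|\xi|^\alpha-1)(\xi^2-1)}{\xi^2+t^2}\,
 |\widehat u(\xi)|^2\,d\xi=0.
\]
This is impossible, since the fraction is positive for $|\xi|\ne1$. We may thus
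choose the sign of $u$ so that $U>0$ on $(0,\infty)$.

\medskip\noindent\textbf{The sign and phase of $N$.}
For $z\in\overline\HH\setminus\{0\}$ we have $|t+z|\ge\sqrt{2t|z|}$, so
\eqref{eq:integral} and \eqref{eq:W-props} give
\begin{equation}\label{eq:N-bound}
 |N(z)|\le C(1+|z|^{-1/2})\,|1+z|^{\alpha/2-1}.
\end{equation}
By \eqref{eq:functional}, $|U(z)|\le C|1+z|^{-1-\alpha/2}$ on the imaginary
axis. Thus $\widehat u\in L^1(\R)$ and $u$ is continuous. As $U$ is bounded in
$\HH$, the Phragm\'en--Lindel\"of principle extends this estimate to
$\overline\HH$.

Divide \eqref{eq:functional} by $2\pi(a+i\xi)$, where $a>0$, and integrate over
$\R$. By \eqref{eq:N-bound} and Cauchy's theorem, the two terms on the right
give $N(a)$ and $0$. On the left we use \eqref{eq:rotate} for $f=DU/(z+a)$. It
holds by Cauchy's theorem, since this $f$ is continuous on $\overline Q$ and is
$O(|z|^{\alpha/2-2})$ at infinity. As $\im D(t)=\pi b\,t^\alpha$, we obtain
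\[
 N(a)=b\int_0^\infty\frac{t^\alpha U(t)}{t+a}\,dt>0.
\]
This formula continues $N$ to $\C\setminus(-\infty,0]$ and shows that
$\re N(i)>0>\im N(i)$. Multiply $u$ by a positive constant so that
$N(i)=\frac\alpha2e^{-i\vartheta}$ with $0<\vartheta<\pi/2$. At $\xi=1$,
equation \eqref{eq:functional} becomes $e^{2i(k+\vartheta)}=-\sigma$.
Lemma~\ref{lem:bracket} then forces $k+\vartheta=n\pi/2$ and
$\sigma=(-1)^{n+1}$. The numbers $\lambda_n^{1/\alpha}$ thus lie in disjoint
open intervals, which proves simplicity.

\medskip\noindent\textbf{Inversion.}
For $0\le x\le L$, let
$f(z)=(e^{-xz}+\sigma e^{-(L-x)z})N(z)/D(z)$. By \eqref{eq:functional},
$\re f(i\xi)=\re(e^{ix\xi}U(i\xi))$ for $\xi>0$, $\xi\ne1$. In $\overline Q$,
the function $f$ is $O(|z|^{-1/2})$ at $0$ and $O(|z|^{-1-\alpha/2})$ at
infinity. It has at most a simple pole at $i$, with residue
\[
 \frac{\alpha}{2}\,\frac{e^{-i(x+\vartheta)}-e^{i(x+\vartheta)}}{i\alpha}
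 =-\sin(x+\vartheta).
\]
Fourier inversion and Cauchy's theorem in $Q$, with a half residue at $i$, give
\[
 \pi u(x)=\int_0^\infty\re f(i\xi)\,d\xi
 =\int_0^\infty\im f(t)\,dt+\pi\sin(x+\vartheta).
\]
By the definition of $\rho$, this is \eqref{eq:rep}.
\end{proof}

Since $\rho N\in L^1(0,\infty)$, the function $G$ is continuous on $[0,L]$ and
smooth inside. For $0<x<k$ we have $e^{-xt}>e^{-(L-x)t}$, so $G>0$, $G'<0$ and
$G''>0$ there. Moreover, $u(0)=0$ gives $G(0)=\sin\vartheta<1$, and $G(k)=0$ if
$n$ is even. By symmetry it suffices to study $u$ on $[0,k]$. We pass to the
variable $y=x+\vartheta$ and write
\[
 v(y)=u(y-\vartheta)=\sin y-g(y),\qquad y\in J=[\vartheta,n\pi/2].
\]
Then $v(\vartheta)=0$, and $g$ is decreasing and convex with $0\le g<1$. In
particular, $v$ is concave on every subinterval of $J$ on which $\sin y\ge0$.

\subsection{Proof of Theorem~\ref{thm2}}
Let $M=\max_J|v|$, so that $M\le2$. Since
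$\|\varphi_n\|_{L^\infty(I)}^2=kM^2/(2\int_Jv^2)$, we must show that
\begin{equation}\label{eq:goal}
 \int_Jv^2\,dy\ge\frac{kM^2}8.
\end{equation}
We use the two comparisons that \cite{Zhang} applies to $n\le4$, and show that
the second one also handles all larger $n$.

\medskip\noindent\textbf{The cases $n=1,2$.}
Here $v$ is concave on $J$ and nonnegative at both ends. Its graph lies above a
triangle with base $J$ and height $M$, so $\int_Jv^2\ge kM^2/3$.

\medskip\noindent\textbf{The case $n\ge3$.}
We have $|v|\le1$ on $[\vartheta,\pi]$, and $|v|\le1+g(3\pi/2)=-v(3\pi/2)$ on
$[3\pi/2,n\pi/2]$. Hence $M=-v(p)$ for some $p\in[\pi,3\pi/2]$. The point
$p-\vartheta$ minimizes $u$ on $(0,L)$, so $v'(p)=0$. If $0\le s\le\pi/2$ and
$p\pm s\in J$, then
\[
 -v(p\pm s)=M\cos s+\int_0^s\sin(s-r)\,(g''+g)(p\pm r)\,dr\ge M\cos s.
\]
Each of the intervals $[p-\pi/2,p]$ and $[p,p+\pi/2]$ that lies in $J$
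therefore contributes at least $\pi M^2/4$ to $\int_Jv^2$. The first always
lies in $J$, and for $n\ge4$ both lie in $[\vartheta,2\pi]\subset J$. Since
$k<n\pi/2$, this proves \eqref{eq:goal} for $3\le n\le8$.

For $n>8$, the second mean value theorem gives
$\int_{3\pi}^{n\pi/2}g(y)\sin y\,dy=g(3\pi)\int_{3\pi}^\zeta\sin y\,dy\le0$
for some $\zeta$. Consequently,
\[
 \int_Jv^2\,dy\ge\frac{\pi M^2}2+\int_{3\pi}^{n\pi/2}\sin^2y\,dy
 =\frac{\pi M^2}2+\frac{(n-6)\pi}4\ge\frac{(n+2)\pi M^2}{16},
\]
where the last step uses $M\le2$. This implies \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm3}}
As in \cite{Zhang}, we count the zeros by concavity. Cut $J$ at the multiples
of $\pi/2$. On the first piece $v$ is concave and $v(\vartheta)=0<v(\pi/2)$, so
$v>0$ on $(\vartheta,\pi/2]$. Every other piece has one endpoint
$y_0\in\pi\mathbb Z$, and $|\sin y|=1>g(y)$ at the other endpoint. We have
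$v(y_0)=-g(y_0)\le0$, with equality exactly when $y_0=n\pi/2$.

Suppose that $\sin y\ge0$ on such a piece. Then $v$ is concave, positive at one
end and nonpositive at $y_0$. It therefore has exactly one zero on the piece,
and $v'\ne0$ there. Suppose instead that $\sin y\le0$. Then $v<0$ on the piece,
except at $y_0$ if $y_0=n\pi/2$. In that case $v(y_0)=0$, and $v(y)\le\sin y$
forces $v'(y_0)\ge1$.

Each multiple of $\pi$ in $(0,n\pi/2)$ is an endpoint of exactly one piece of
the first kind. Thus $v$ has $\lfloor(n-1)/2\rfloor$ zeros in the interior of
$J$, and it vanishes at $n\pi/2$ exactly when $n$ is even. All these zeros are
simple. By reflection, $\varphi_n$ has exactly $n-1$ zeros in $I$, all simple,
and they divide $I$ into $n$ nodal domains.\qed

\end{document}
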